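# Invariant measures and mixing for a stochastic 2D nonlinear Schrödinger equation with weak damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the damped defocusing Schrödinger equation with an arbitrary power nonlinearity on a compact surface or a smooth bounded planar domain, driven by a conservative Stratonovich noise and an Itô noise. Brzeźniak, Ferrario and Zanella obtained an invariant measure when the damping exceeds a threshold that grows with both noises. We find a smaller threshold and show by examples that neither of its two terms can be lowered. For non-degenerate Itô noise we prove uniqueness and exponential mixing. With random potentials and additive noise this holds for every positive damping, and in the energy norm. For that model we also prove uniqueness, with mixing faster than every power, under a finite-dimensional noise that can be chosen independently of the damping.

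## 1. Introduction

This paper is about the long time behaviour of the equation
$$du=-[iAu+iF(u)+\beta u]\,dt-iBu\circ dW-iG(u)\,d\mathbf W,\qquad F(u)=|u|^{\alpha-1}u. \tag{1.1}$$
The operator $A$ is minus the Laplacian in dimension two, $\alpha>1$, $\beta\ge0$, and the Wiener processes $W,\mathbf W$ are independent. The Stratonovich term conserves the mass; its main example is a random real potential. The main example of the Itô term is an additive force. Since the damping does not regularize, small values of $\beta$ are the difficult ones.

For additive noise, invariant measures were constructed in [12, 15]. For (1.1), Brzeźniak, Ferrario and Zanella [4, Theorem 3.7] proved existence when
$$\beta>\max\Big(\tilde C_1^2+\tilde C_2^2+[B]_V^2,\ \tfrac{\alpha+1}{2}[B]_{L^{\alpha+1}}^2+\alpha\tilde C_3^2\Big), \tag{1.2}$$
with the constants of Section 2. They obtained uniqueness only when the invariant measure is $\delta_0$; see also [6].

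For additive noise and large damping, uniqueness and polynomial mixing are known in $\mathbb R^d$, $d\le3$ [5, 21]. For arbitrary damping, polynomial mixing is known in dimension one [11, 13, 20] and, by Liu, Lu and Shi [17], for the cubic equation on $\mathbb T^3$ and its lower-dimensional sectors, with degenerate additive noise. Exponential mixing is known on the circle for bounded noises [8, 9]. For white noise and weak damping it is recorded as open in [20], even on the torus.

We prove the following, for every $\alpha>1$ and in all the geometries of [4].

- An invariant measure exists above a smaller threshold, which is optimal in the class of equations considered. A random potential does not contribute to it, whatever its strength.
- A non-degenerate white noise gives exponential mixing. For potentials and additive noise, any $\beta>0$ suffices.
- Finitely many potentials and one complex additive mode give uniqueness and mixing faster than every power, for all $\beta>0$.

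We do not obtain an exponential rate for finite-dimensional noise; that question remains open.

We combine a Foiaş–Prodi estimate with the Girsanov theorem, as in [7, 11, 22], and use the weak Harris argument of [14]. The exponential rate comes from letting the number of controlled modes grow as the two solutions approach each other. A feedback depending on the initial distance was used for delay equations in [16]. Treating the conjugate term of the difference equation by a Sylvester equation, and using a logarithmic distance, are ideas found in [17]; Lemma 6.1 is a quantitative counterpart of their compactness statement. For degenerate noise we use the gauge transformation of [2], quadratic variations as in [19], and oscillating controls as in [1].

Sections 2 and 3 contain the assumptions and the results. Section 4 gives a priori estimates and Section 5 proves existence. Sections 6–9 deal with mixing and Section 10 with optimality. Three technical arguments are placed in the appendices.

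## 2. Mathematical setting and assumptions

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $H=L^2(D;\mathbb C)$, and $|X|_j=(\mathbb E|X|^j)^{1/j}$. The space of $\gamma$-radonifying operators is $\gamma(Y,E)$. Constants $C$ and exponents $\eta>0$, $k\ge1$ may change from line to line. The exponents never depend on $j$.

### 2.1. The operator $A$ and the nonlinear term

**Assumption 2.1.** Either $D$ is a compact Riemannian surface without boundary and $-A$ is the Laplace–Beltrami operator, or $D\subset\mathbb R^2$ is a smooth bounded domain and $-A$ is the Dirichlet or Neumann Laplacian.

Let $V=\mathscr D(A^{1/2})$, with $\|u\|_V^2=\|u\|^2+\|\nabla u\|^2$. For $\Lambda\ge1$ put $\Pi_\Lambda=1_{[0,\Lambda]}(A)$, $Q_\Lambda=1-\Pi_\Lambda$ and $H_\Lambda=\Pi_\Lambda H$. Elliptic regularity and Sobolev embeddings give, for each $q<\infty$,
$$\|\Pi_\Lambda f\|_{W^{1,\infty}}\le C\Lambda^k\|f\|_{V^*},\qquad \|Q_\Lambda f\|_{L^q}\le C\Lambda^{-\eta}\|f\|_V. \tag{2.1}$$

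The real derivative of $F$ is $F'(z)h=\frac{\alpha+1}2|z|^{\alpha-1}h+\frac{\alpha-1}2|z|^{\alpha-3}z^2\bar h$. With $\nu=\min(1,\alpha-1)$,
$$|F'(z)-F'(z')|\le C|z-z'|^\nu(1+|z|+|z'|)^{\alpha-1}. \tag{2.2}$$
Integrating $F'$ along the segment from $v$ to $u$ gives
$$F(u)-F(v)=aw+c\bar w,\qquad w=u-v, \tag{2.3}$$
where $a$ is real and $|a|+|c|\le C(|u|^{\alpha-1}+|v|^{\alpha-1})$.

### 2.2. The stochastic terms

The processes $W,\mathbf W$ are cylindrical on real separable Hilbert spaces $Y_1,Y_2$, with orthonormal bases $(f_m),(e_m)$. Put $B_mu=(Bu)f_m$. Assumption 2.1 and the next one are those of [4], and are always in force.

**Assumption 2.2.** Let $(E_1,E_2,E_3)=(H,V,L^{\alpha+1})$.

1. The $B_m$ are self-adjoint on $H$, and $\sum_m\|B_m\|^2_{\mathscr L(E_l)}<\infty$ for $l=1,2,3$.
2. The map $G:H\to\gamma(Y_2,H)$ is Lipschitz with constant $L_G$. The maps $G:E_l\to\gamma(Y_2,E_l)$ are measurable, and $\|G(u)\|_{\gamma(Y_2,E_l)}\le C_l+\tilde C_l\|u\|_{E_l}$. Each map $u\mapsto G(u)e_m$ extends continuously to $V^*\to V^*$.

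The Stratonovich correction is $b(u)=-\frac12\sum_mB_m^2u$. Let $[B]_E$ be the least constant such that
$$\|Bu\|_{\gamma(Y_1,E)}\le[B]_E\|u\|_E,\qquad \sum_m\|B_m^2u\|_E\le[B]_E^2\|u\|_E.$$
In [4] this constant is written $\|B\|_{\mathscr L(E,\gamma(Y_1,E))}$; the proof of (1.2) there uses it in both inequalities.

The next two assumptions are made only where stated. The first is of the type used in [22].

**Assumption 2.3 (non-degenerate noise).** There are $s\ge0$, $C>0$ and real-linear maps $R_\Lambda(u):H_\Lambda\to Y_2$, measurable in $u\in V$, such that $G(u)R_\Lambda(u)=\mathrm{Id}$ and $\|R_\Lambda(u)\|\le C\Lambda^s$ for all $u$ and all $\Lambda\ge1$.

**Assumption 2.4 (potentials and additive noise).** $G\equiv\Phi\in\gamma(Y_2,\mathscr D(A))$, the space $Y_1$ is finite-dimensional, and $B_mu=g_mu$ with real $g_m\in C^2(\bar D)$, possibly zero. In the Neumann case the $g_m$ have zero normal derivative.

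Under Assumption 2.4, let $\mathcal K$ be the smallest closed real subspace of $H$ that contains $\operatorname{Ran}\Phi$ and is invariant under multiplication by every $ig_m$.

### 2.3. Known results

We use four facts from [4].

**(K1)** [4, Theorems 6.5, 6.6, Appendix D]. For $x\in V$, equation (1.1) has a strong solution $u(t;x)$, weakly continuous in $V$, such that $\sup_{t\le T}\|u\|_V$ has all moments. It is unique pathwise and in law, and is a non-anticipating function of the noise.

**(K2)** [4, Section 7, Theorem 8.1], based on [18]. The solutions define a Markov semigroup $P_t$ on $V$. It has an invariant probability measure if $\|u(t;0)\|_V$, $t\ge0$, is bounded in probability.

**(K3)** [4, Lemma 6.1]. For $\vartheta\in(0,1)$, $\|F(u)\|_{\mathscr D(A^{\vartheta/2})}\le C\|u\|_V^\alpha$.

**(K4)** [4, Lemma A.10 and the proof of Lemma 6.4], based on [3]. Let $2<p<\infty$, $1-\frac2{3p}<\vartheta\le1$, $X=\mathscr D(A^{\vartheta/2})$ and $j>1$. If $dy=(-iAy+f)dt+\Sigma\,d\mathcal W$, with $\mathcal W$ cylindrical on $Y$ and $y(0)$ deterministic, then
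$$\big|\|y\|_{L^p(0,T;L^\infty)}\big|_j\le C\big|\|y(0)\|_X+\|f\|_{L^1(0,T;X)}+\|\Sigma\|_{L^2(0,T;\gamma(Y,X))}\big|_j .$$

## 3. Statement of the main results

Invariant measures are always probability measures on $V$. Define
$$\mathsf M(u)=1+\|u\|^2,\qquad Z(u)=1+\|u\|_V^2+\tfrac2{\alpha+1}\|u\|_{L^{\alpha+1}}^{\alpha+1},\qquad \mathsf D(u)=\|u\|_V^2+\|u\|_{L^{\alpha+1}}^{\alpha+1}.$$
The noise adds to the drift of $Z(u)$ the term $I=I_V+I_F$, where
$$I_V(u)=\sum_m\big[\|B_mu\|_V^2-\operatorname{Re}(u,B_m^2u)_V\big]+\|G(u)\|^2_{\gamma(Y_2,V)},$$
$$I_F(u)=\sum_m\operatorname{Re}\big[(F'(u)iB_mu,iB_mu)-(F(u),B_m^2u)+(F'(u)iG(u)e_m,iG(u)e_m)\big].$$
Let $\kappa_H,\kappa_E,\kappa_L$ be the infima of the $\kappa\ge0$ for which the respective inequalities
$$\|G(u)\|^2_{\gamma(Y_2,H)}\le\kappa\|u\|^2+C,$$
$$I(u)\le\kappa\,\mathsf D(u)+C\,\mathsf M(u)^k,$$
$$\|G(u)-G(v)\|^2_{\gamma(Y_2,H)}\le\kappa\|u-v\|^2+\Lambda\|\Pi_\Lambda(u-v)\|^2$$
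hold on $V$ for some $C,k,\Lambda$. Set
$$\beta_*=\tfrac12\max(\kappa_H,\kappa_E).$$

**Theorem 3.1.** If $\beta>\beta_*$, then (1.1) has an invariant measure. Moreover,
$$\beta_*\le\max\Big(\tfrac12\tilde C_1^2,\ \ \tfrac12\tilde C_2^2+[B]_V^2,\ \ \tfrac\alpha2\tilde C_3^2+\tfrac{\alpha+1}2[B]^2_{L^{\alpha+1}}\Big). \tag{3.1}$$
If $\alpha<3$, the third entry can be omitted. If $B_mu=g_mu$ with $g_m$ real and $\sum_m\|g_m\|^2_{W^{1,\infty}}<\infty$, both terms containing $B$ can be omitted.

**Theorem 3.2.**

1. Let $B$ be given by potentials as in Theorem 3.1. Let the Itô noise be $\sigma u\,d\mathbf W_0+\Phi\,d\mathbf W_1$, where $\sigma\in\mathbb R$, $\mathbf W_0$ is scalar and independent of $\mathbf W_1$, and $\Phi\ne0$ is Hilbert–Schmidt into $V$. Then $\beta_*=\kappa_H/2=\sigma^2/2$, and an invariant measure exists if and only if $\beta>\beta_*$.
2. Let $D=\mathbb T^2$, $1<\alpha<3$ and $\epsilon\in(0,1)$. There are $B$ and a constant $G$, with $\kappa_H=0<\kappa_E$, such that no invariant measure exists for $0<\beta<(1-\epsilon)\beta_*$.

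For $f:V\to\mathbb R$ and $E\in\{H,V\}$, let $\|f\|_{\mathrm{Lip}(E)}$ be $\sup|f|$ plus the Lipschitz constant of $f$ for the norm of $E$.

**Theorem 3.3.** Let Assumption 2.3 hold and let $\beta>\max(\beta_*,\kappa_L/2)$. Then the invariant measure $\pi$ is unique, and there are $C,\gamma>0$ such that
$$|P_tf(x)-\pi(f)|\le C\,Z(x)\,e^{-\gamma t}\,\|f\|_{\mathrm{Lip}(H)},\qquad x\in V,\ t\ge0 .$$

**Theorem 3.4.** Let Assumption 2.4 hold and let $\beta>0$ be arbitrary.

1. Under Assumption 2.3, there are $C,k,\gamma>0$ such that
$$|P_tf(x)-\pi(f)|\le C\,Z(x)^k\,e^{-\gamma t}\,\|f\|_{\mathrm{Lip}(V)}.$$
2. There is $\Lambda_*$, depending only on $A,\alpha,\beta,(g_m)$ and an upper bound for $\|\Phi\|_{\gamma(Y_2,V)}$, with the following property. If $\mathcal K\supset H_{\Lambda_*}$, then the invariant measure $\pi$ is unique and, for some $k$ and every $q>0$,
$$|P_tf(x)-\pi(f)|\le C_q\,Z(x)^k\,(1+t)^{-q}\,\|f\|_{\mathrm{Lip}(V)}.$$

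**Remark 3.5.**

1. By (3.1), condition (1.2) implies $\beta>\beta_*$. For potentials and $\tilde C_1=\tilde C_2=\tilde C_3=0$ we get $\beta_*=0$. Theorem 3.2(2) shows that existence for all $\beta>0$ fails for general conservative $B$.
2. The choice $Y_2=H$, $\Phi=(1+A)^{-2}$ is allowed by both Assumptions 2.3 and 2.4.
3. Suppose that the $g_m$ separate the points of $\bar D$, and that $\operatorname{Ran}\Phi=\mathbb Ch$ with $h\ne0$ almost everywhere. Then $\mathcal K=H$ by the Stone–Weierstrass theorem, so Theorem 3.4(2) applies for every $\beta>0$. In the Dirichlet case one can take the two coordinate functions and the ground state. This noise has four real Brownian motions.

## 4. A priori estimates

**Lemma 4.1.** Let $dy=(-iAy+f)dt+\Sigma\,d\mathcal W$ with $y(0)\in V$. Assume that $f\in L^1(0,T;V)$ and $\Sigma\in L^2(0,T;\gamma(Y,V))$ almost surely. Then $y$ is continuous in $V$, and
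$$dZ(y)=\big[Z'(y)(f+iF(y))+\tfrac12\operatorname{tr}Z''(y)(\Sigma,\Sigma)\big]dt+Z'(y)\Sigma\,d\mathcal W .$$

*Proof.* Continuity follows from the mild formula. Hence $y_\Lambda=\Pi_\Lambda y\to y$ in $C([0,T];V)$. By (K4) and localization, the convergence also holds in probability in every $L^p(0,T;L^\infty)$, $p<\infty$. The chain rule and (2.2) give $F(y_\Lambda)\to F(y)$ in $L^1(0,T;V)$, in probability.

The function $Z$ is $C^2$ on $V$, with $Z'(g)h=2\operatorname{Re}\langle g+Ag+F(g),h\rangle$. Therefore $Z'(y_\Lambda)(-iAy_\Lambda)=Z'(y_\Lambda)(iF(y_\Lambda))$. Insert this in the finite-dimensional Itô formula for $Z(y_\Lambda)$ and let $\Lambda\to\infty$. ∎

By (K3) and (K4), solutions of (1.1) lie in every $L^p(0,T;L^\infty)$, $p<\infty$. So $F(u)\in L^1(0,T;V)$ and the lemma applies. Write $\mathcal Lf$ for the drift of $f(u(t))$, and $\Gamma(u)\,dt$ for the quadratic variation of $Z(u(t))$. Then
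$$\mathcal LZ=-2\beta\mathsf D+I,\qquad \mathcal L\mathsf M=-2\beta\|u\|^2+\|G(u)\|^2_{\gamma(Y_2,H)}. \tag{4.1}$$
Hölder's inequality, applied to a Gaussian series, gives
$$0\le\sum_m\operatorname{Re}(F'(u)\Sigma e_m,\Sigma e_m)\le\alpha\|u\|_{L^{\alpha+1}}^{\alpha-1}\|\Sigma\|^2_{\gamma(Y,L^{\alpha+1})}.$$
Consequently,
$$\begin{aligned}|I_V|&\le2[B]_V^2\|u\|_V^2+(C_2+\tilde C_2\|u\|_V)^2,\\ |I_F|&\le(\alpha+1)[B]^2_{L^{\alpha+1}}\|u\|_{L^{\alpha+1}}^{\alpha+1}+\alpha\|u\|_{L^{\alpha+1}}^{\alpha-1}(C_3+\tilde C_3\|u\|_{L^{\alpha+1}})^2.\end{aligned} \tag{4.2}$$
In particular $|I|\le CZ$. Similarly, $\Gamma\le CZ^2$.

**Lemma 4.2.** Let $u=u(\cdot;x)$, $2<p<\infty$ and $j\ge2$. Then $|\sup_{t\le1}Z(u)|_j\le C_jZ(x)$. Moreover, for $\Lambda\ge1$ and $s\in(0,1)$, each of the variables
$$\|u\|_{L^p(0,1;L^\infty)},\qquad \Lambda^\eta\|Q_\Lambda u\|_{L^p(0,1;L^\infty)},\qquad s^{-\eta}\|u-u(\cdot-s)\|_{L^2(s,1;L^\infty)}$$
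has $|\cdot|_j$-norm at most $C_jZ(x)^{\alpha/2}$.

*Proof.* The bound on $Z$ follows from (4.1) and the Burkholder and Gronwall inequalities. Choose $1-\frac2{3p}<\vartheta<\vartheta'<1$. Apply (K4) to $u$ and to $Q_\Lambda u$, and apply (K3) with $\vartheta'$. Since $Q_\Lambda:\mathscr D(A^{\vartheta'/2})\to\mathscr D(A^{\vartheta/2})$ has norm $O(\Lambda^{-\eta})$, this bounds the first two variables.

The equation gives $\big|\|u(t)-u(t-s)\|_{V^*}\big|_j\le C_js^{1/2}Z(x)^{\alpha/2}$. Split $u=\Pi_\Lambda u+Q_\Lambda u$ and use (2.1). The translation term is then at most $C_j(\Lambda^ks^{1/2}+\Lambda^{-\eta})Z(x)^{\alpha/2}$. Take $\Lambda=s^{-1/(4k)}$. ∎

**Shifted solutions.** Let $\mathcal F_t$ be the augmented filtration of the noise and let $\mathcal G_t=\sigma(W)\vee\mathcal F_t$. Let $h$ be $\mathcal G_t$-progressive, with $\|h\|_{L^2(0,1;Y_2)}\le\epsilon_h$ for a constant $\epsilon_h\le1$. By the Girsanov theorem, $\tilde{\mathbf W}=\mathbf W+\int_0^\cdot h$ is a $\mathcal G_t$-Wiener process under an equivalent measure $\tilde{\mathbb P}$ that agrees with $\mathbb P$ on $\mathcal G_0$. Thus $W$ and $\tilde{\mathbf W}$ are independent Wiener processes under $\tilde{\mathbb P}$.

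The solution $v$ starting from $y$ and driven by $(W,\tilde{\mathbf W})$ is called a *shifted solution*. It has the following properties.

- Since $\tilde{\mathbb E}(d\mathbb P/d\tilde{\mathbb P})^2\le e$, Lemma 4.2 holds for $v$ under $\mathbb P$, uniformly in $h$.
- By Pinsker's inequality and maximal coupling, an extension of the space carries a variable $Y$ of law $P_1(y,\cdot)$ with
$$\mathbb P(Y\ne v(1))\le\epsilon_h. \tag{4.3}$$
- By (K1), $h$ may be defined recursively on consecutive intervals from earlier values of $v$.
- If $h$ is $\mathcal F_t$-adapted, then $v$ solves (1.1) with the extra drift $-iG(v)h$.

## 5. Existence of an invariant measure

*Proof of Theorem 3.1.* Let $\beta>\beta_*$. Since $\mathsf D\ge Z-1$, (4.1) gives $\delta>0$ and $k\ge1$ such that
$$\mathcal LZ\le-2\delta Z+C_0\mathsf M^k,\qquad \mathcal LZ\le CZ,\qquad \mathcal L\mathsf M\le-\delta\mathsf M+C .$$
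Put $p=1/k$. By concavity, $\mathcal LZ^p\le pZ^{p-1}\mathcal LZ$. Where $\delta Z\ge C_0\mathsf M^k$, this is at most $-p\delta Z^p$. Elsewhere we have $Z^p\le C\mathsf M$ and $\mathcal LZ^p\le CZ^p$. In both cases
$$\mathcal LZ^p\le-p\delta Z^p+C\mathsf M .$$
Hence $\mathscr V=Z^p+K_0\mathsf M$, with $K_0$ large, satisfies $\mathcal L\mathscr V\le-c_0\mathscr V+C$ for some $c_0>0$. Therefore
$$P_t\mathscr V\le e^{-c_0t}\mathscr V+K \tag{5.1}$$
for some $K\ge1$, and (K2) gives an invariant measure.

Inequality (3.1) follows from (4.2) and Young's inequality. If $\alpha<3$, the Gagliardo–Nirenberg inequality gives, for every $\delta>0$,
$$\|u\|_{L^{\alpha+1}}^{\alpha+1}\le C\|u\|^2\|u\|_V^{\alpha-1}\le\delta\|u\|_V^2+C_\delta\mathsf M^{2/(3-\alpha)}. \tag{5.2}$$
So $I_F$ does not contribute to $\kappa_E$.

For a real potential $g$ we have the classical identities (compare [10])
$$F'(u)(igu)=igF(u),\qquad \|gu\|_V^2-\operatorname{Re}(u,g^2u)_V=\|u\nabla g\|^2 .$$
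The whole contribution of $B$ to $I$ is therefore $\sum_m\|u\nabla g_m\|^2\le C\mathsf M$. ∎

Every invariant measure satisfies $\pi(\mathscr V)\le K$. Indeed, $\pi(\mathscr V\wedge n)\le\pi((e^{-c_0t}\mathscr V+K)\wedge n)$, and we let $t\to\infty$ and then $n\to\infty$.

## 6. A Foiaş–Prodi estimate

In this section $\Pi=\Pi_\Lambda$, $Q=Q_\Lambda$, and $\|\Sigma\|$ is the Hilbert–Schmidt norm into $H$.

**Lemma 6.1.** Let $0\le L<2\beta$, $\omega=(2\beta-L)/4$ and $C_0>0$. There are $\Lambda_0$ and $C$ such that the following holds for $\Lambda\ge\Lambda_0$. Let $w$ be continuous in $V$ and satisfy, up to a stopping time $\tau\le1$,
$$dw=[-iAw-i(aw+c\bar w)-\beta w-\Lambda\Pi w+\mathsf k+\rho]\,dt+\Sigma\,d\mathcal W,$$
with adapted coefficients and real $a$. Assume that, for an adapted $n\ge1$ with paths in $L^2(0,1)$,
$$\|a\|_\infty+\|c\|_\infty\le C_0n,\qquad \|\mathsf k\|_{V^*}+\|\Sigma\|\le C_0n\|w\|,$$
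$$2\operatorname{Re}\langle\mathsf k,w\rangle+\|\Sigma\|^2\le L\|w\|^2+\Lambda\|\Pi w\|^2 .$$
Then
$$\mathbb E\big[e^{2\omega\tau-\Xi}\|w(\tau)\|^2\big]\le e^{\omega/2}\|w(0)\|^2+C\,\mathbb E\int_0^\tau\|\rho\|\|w\|\,dt, \tag{6.1}$$
where, with $\delta=\Lambda^{-1/2}$,
$$\Xi=C\Lambda^{-1/4}\int_0^1n^2\,dt+\frac C\delta\int_0^\delta\!\!\int_s^1\|c(t)-c(t-s)\|_\infty\,dt\,ds .$$
If $\Sigma=0$, then (6.1) holds pathwise, without expectations or adaptedness.

*Proof.* The drift of $\|w\|^2$ is at most
$$-4\omega\|w\|^2-\Lambda\|\Pi w\|^2+2\operatorname{Re}\Big(i\int_D\bar c\,w^2\Big)+2\|\rho\|\|w\|. \tag{6.2}$$
We remove the third term by modifying the norm. For $\psi\in L^\infty$ define the symmetric bilinear form
$$\Theta_\psi(f,g)=\int_0^\infty\!\!\int_D\psi\,(e^{-sA}Qf)(e^{-sA}Qg)\,ds .$$
The Cauchy–Schwarz inequality, and differentiation of $(e^{-sA}Qw)^2$ in $s$, give
$$|\Theta_\psi(f,g)|\le\tfrac12\|\psi\|_\infty\|A^{-1/2}Qf\|\|A^{-1/2}Qg\|,\qquad 2\Theta_\psi(Aw,w)=\int_D\psi\,(Qw)^2. \tag{6.3}$$
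In particular $\Theta_\psi$ is bounded on $V^*\times V^*$, so the Itô formula in $V^*$ applies to it.

Let $c_*=\bar c\,1_{\{n\le\Lambda^{1/4}\}}$, extended by zero to $t<0$, and let $\psi(t)=\delta^{-1}\int_{t-\delta}^tc_*$. Then $\psi(0)=0$, $\|\psi\|_\infty\le C\Lambda^{1/4}$ and $\|\dot\psi\|_\infty\le C\Lambda^{3/4}$. Set
$$J=\|w\|^2+2\operatorname{Re}\Theta_\psi(w,w).$$
For large $\Lambda$, (6.3) gives $e^{-\omega/2}\|w\|^2\le J\le2\|w\|^2$.

The term $-iAw$ contributes $-2\operatorname{Re}(i\int\psi(Qw)^2)$ to the drift of the correction. Its sum with the third term of (6.2) is at most
$$2\|\bar c-\psi\|_\infty\|w\|^2+4\|c\|_\infty\|\Pi w\|\|w\|\le\big(2\|\bar c-\psi\|_\infty+C\Lambda^{-1}n^2\big)\|w\|^2+\Lambda\|\Pi w\|^2 .$$
The feedback $-\Lambda\Pi w$ does not affect the correction. By (6.3), the other contributions are bounded as follows:

- $\dot\psi$ gives $C\Lambda^{-1/4}\|w\|^2$;
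- $\mathsf k$ gives $C\Lambda^{-1/4}n\|w\|^2$;
- $a,c,\beta$ and $\Sigma$ give $C\Lambda^{-3/4}n^2\|w\|^2$;
- $\rho$ gives $C\|\rho\|\|w\|$.

So the drift of $J$ is at most
$$(-2\omega+\lambda)J+C\|\rho\|\|w\|,\qquad \lambda=C\|\bar c-\psi\|_\infty+C\Lambda^{-1/4}n^2 .$$
Since $\|\bar c-c_*\|_\infty\le C\Lambda^{-1/4}n^2$ and $\int_0^\delta n\le\Lambda^{-1/4}\int_0^1n^2$, we have $\int_0^1\lambda\le\Xi$. Multiply $J$ by $\exp(2\omega t-\int_0^t\lambda)$, localize, and apply Fatou's lemma. ∎

**Lemma 6.2.** Let $u=u(\cdot;x)$, let $v$ be a shifted solution starting from $y$, and let $c$ be given by (2.3). Put $n=1+\|u\|_\infty^{\alpha-1}+\|v\|_\infty^{\alpha-1}$. Then, uniformly in the shift,
$$\Big|\int_0^1n^2\,dt\Big|_j+\Lambda^\eta|\Xi|_j\le C_j\,(Z(x)+Z(y))^k .$$
Under Assumption 2.4 the same holds with $n+|W|^2$ and $e^{2i\theta}c$ in place of $n$ and $c$, where $\theta=\sum_mg_mW_m$.

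*Proof.* By (2.2), $\|c(t)-c(t-s)\|_\infty$ is at most
$$C\big(\|u(t)-u(t-s)\|_\infty+\|v(t)-v(t-s)\|_\infty\big)^\nu\big(n(t)+n(t-s)\big).$$
The factor $e^{2i\theta}$ adds $Cn(t)|W(t)-W(t-s)|$. Apply Hölder's inequality and Lemma 4.2 with $p>2\alpha$. ∎

## 7. Exponential mixing with non-degenerate noise

A *coupling* will mean a pair $(X,Y)$ with marginals $P_1(x,\cdot)$ and $P_1(y,\cdot)$. We write $r=\|x-y\|$. Given a Lyapunov function $\mathscr V$, we put $U=\mathscr V(x)+\mathscr V(y)$ and $U_1=\mathscr V(X)+\mathscr V(Y)$.

**Proposition 7.1.** Under the hypotheses of Theorem 3.3 there are $\omega,r_0>0$ with the following property. For $0<r\le r_0$ there are a coupling and an event $\Omega_0$ such that
$$\mathbb E\big[\|X-Y\|^2;\Omega_0\big]\le e^{-\omega/2}r^2,\qquad \mathbb P(\Omega_0^c)\le Cr^\eta(Z(x)+Z(y))^k .$$

*Proof.* Fix $L\in(\kappa_L,2\beta)$ and let $\omega$ be as in Lemma 6.1. With $s$ from Assumption 2.3, take
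$$\Lambda=r^{-1/(4s+4)} .$$
Let $\chi$ be the radial retraction of $H$ onto the ball of radius $r^{1/2}$. For a small delay $\epsilon>0$ write $t'=(t-\epsilon)_+$. Let $u=u(\cdot;x)$, and define a shifted solution $v$ starting from $y$ recursively by
$$h(t)=R_\Lambda(v(t'))\big[i\Lambda\,\chi(\Pi_\Lambda w(t'))\big],\qquad w=u-v .$$
Then $\|h(t)\|\le C\Lambda^{s+1}r^{1/2}=Cr^{1/4}\le1$ if $r_0$ is small.

Let $\tau=1\wedge\inf\{t:\|w(t)\|^2\ge r\}$. For small $r_0$, Lemma 6.1 applies with
$$\mathsf k=b(w),\qquad \Sigma=-i\big(Bw,\,G(u)-G(v)\big),\qquad \rho=\Lambda\chi(\Pi_\Lambda w)+iG(v)h .$$
Here we use $2\operatorname{Re}(b(w),w)+\sum_m\|B_mw\|^2=0$ and the definition of $\kappa_L$. We have
$$\|\rho(t)\|\le\Lambda\|w(t)-w(t')\|+L_G\|v(t)-v(t')\| .$$
By Lemma 4.2, the last term in (6.1) tends to zero as $\epsilon\to0$. We can therefore choose $\epsilon$, depending on $x,y$, such that
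$$\mathbb E\big[e^{2\omega\tau-\Xi}\|w(\tau)\|^2\big]\le e^\omega r^2. \tag{7.1}$$

Take $X=u(1)$, take $Y$ from (4.3), and set $\Omega_0=\{\tau=1,\ \Xi\le\omega/2,\ Y=v(1)\}$. The first claim follows from (7.1). On $\{\tau<1\}$ we have $\|w(\tau)\|^2=r$, so (7.1) also gives $\mathbb P(\tau<1,\ \Xi\le\omega/2)\le Cr$. Finally, $\mathbb P(Y\ne v(1))\le Cr^{1/4}$, and Lemma 6.2 gives $\mathbb P(\Xi>\omega/2)\le C\Lambda^{-\eta}(Z(x)+Z(y))^k$. ∎

*Proof of Theorem 3.3.* Use the function $\mathscr V$ of (5.1). Since $Z\le\mathscr V^{1/p}$, we have $\mathbb P(\Omega_0^c)\le Cr^\eta U^k$, with $\eta\le1\le k$ now fixed. Put $\sigma=\eta/(2k)$ and
$$d(x,y)=1\wedge K_1(U_0+U)^{1/2}r^\sigma,$$
where $U_0$ and then $K_1$ are large constants.

Suppose $0<d(x,y)<1$. Then $r\le r_0$. We have $\mathbb EU_1\le U+2K$, so Proposition 7.1 and the Cauchy–Schwarz and Jensen inequalities give
$$\mathbb E\,d(X,Y)\le(1+2K/U_0)^{1/2}e^{-\omega\sigma/4}\,d(x,y)+C\big(d(x,y)/K_1\big)^{2k}\le(1-\gamma)\,d(x,y)$$
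for some $\gamma>0$.

Now let $U\le8K$ and run two independent solutions up to a time $n_0$ with $e^{-c_0n_0}\le\frac12$. By Lemma A.1 with $z=0$, they reach $\{d\le\frac12\}$ with probability bounded below. Lemma B.1 therefore applies with $\epsilon=0$, after decreasing $\gamma$ if necessary.

Since $|f(x)-f(y)|\le2\|f\|_{\mathrm{Lip}(H)}d(x,y)$, it remains to integrate in $y$ against any invariant measure, using $\pi(\mathscr V)\le K$ and $\mathscr V\le CZ$. Bounded $H$-Lipschitz functions determine Borel measures on $V$, so the invariant measure is unique. ∎

## 8. Mixing with degenerate noise

In Sections 8 and 9, Assumption 2.4 holds and $\beta>0$. Thus $\beta_*=\kappa_L=0$. Here we prove Theorem 3.4(2) with $\mathrm{Lip}(H)$ in place of $\mathrm{Lip}(V)$.

We have $\|u\|\le CZ^{1/(\alpha+1)}$ and $Z'(u)(ig_mu)=2\operatorname{Re}(\nabla u,iu\nabla g_m)$. Hence $I+\Gamma^{1/2}\le CZ^{1-\eta}$, and for every $l\ge1$,
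$$\mathcal LZ^l\le-\beta Z^l+C_l. \tag{8.1}$$
Fix $k,\eta$ as in Lemma 6.2 and take $\mathscr V=Z^{2k}$, which satisfies (5.1). By (8.1) and the Burkholder inequality there is $\eta_1\in(0,\frac12]$ such that every coupling satisfies
$$U_1-U\le-c_1U+\mathcal R,\qquad |\mathcal R|_j\le C_jU^{1-\eta_1},\qquad c_1=1-e^{-\beta}. \tag{8.2}$$

**Proposition 8.1.** There are $\Lambda_*$, with the dependence stated in Theorem 3.4, and $\varepsilon>0$ with the following property. Put $\ell(x,y)=\log r^{-2}-\varepsilon U$. If $\mathcal K\supset H_{\Lambda_*}$, there are $r_0,\omega_1>0$ such that, for $0<r\le r_0$, some coupling and some real variable $\zeta$ satisfy
$$\mathbb P\big(\ell(X,Y)<\ell(x,y)+\zeta\big)\le Cr,\qquad \mathbb E\zeta\ge\omega_1,\qquad |\zeta|_j\le C_j .$$
The constants do not depend on $x,y$.

*Proof. Step 1: choice of $\Lambda_*$.* We use Lemma 6.1 with $L=0$ and $\omega=\beta/2$, and we let $n$ and $\Xi$ be as in the second part of Lemma 6.2. Put $\varepsilon=\Lambda^{-\eta}$. For every shift, Lemma 6.2 and (8.2) give
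$$\mathbb E[\Xi+\varepsilon(U_1-U)]\le\varepsilon\sup_{U\ge1}\big(CU^{1-\eta_1}-c_1U\big)\le\omega/4, \tag{8.3}$$
provided $\Lambda$ is large. Fix such a value $\Lambda=\Lambda_*\ge\Lambda_0$, and write $\Pi=\Pi_\Lambda$.

*Step 2: gauge transformation.* Let $u=u(\cdot;x)$ and let $v$ be a shifted solution starting from $y$. Apply the Itô formula to $e^{i\theta}u$ under $\mathbb P$ and to $e^{i\theta}v$ under $\tilde{\mathbb P}$. The terms in $dW$ disappear. After subtraction, $\tilde w=e^{i\theta}(u-v)$ satisfies the pathwise equation
$$\dot{\tilde w}=\mathcal A\tilde w+ie^{i\theta}\Phi h,\qquad \mathcal Af=-iA_\theta f-i(af+e^{2i\theta}c\bar f)-\beta f,$$
where $A_\theta=e^{i\theta}Ae^{-i\theta}$. The operator
$$A_\theta-A=2i\nabla\theta\cdot\nabla+i\Delta\theta+|\nabla\theta|^2$$
is symmetric. Its norm is at most $Cn$ from $V$ to $H$, and hence from $H$ to $V^*$. So $\mathsf k=-i(A_\theta-A)w$ is admissible in Lemma 6.1.

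*Step 3: the control.* Let $K_1$ and $N$ be large and let $\epsilon$ be small. Put $t_l=l/N$ and $I_l=[t_l,t_{l+1}]$. Apply Lemma C.1 on each $I_l$ to each vector of a real basis of $H_\Lambda\subset i\mathcal K$. Taking its accuracy small enough, we obtain one event $\Omega_W\in\sigma(W)$, of probability at least $1-\epsilon$, on which all these decompositions hold with errors at most $\epsilon$.

If $\Omega_W$ occurs and $\|\tilde w(t_l)\|\le K_1r$, use on $I_l$ the linear combination of these controls that corresponds to the vector $-\Lambda\Pi\tilde w(t_l)$. Let $z$ be the same combination of the correctors of Lemma C.1. Otherwise set $h=z=0$ on $I_l$. The control is $\mathcal G_t$-adapted and $\|h\|_{L^2}\le C(K_1,N,\epsilon)\,r$. We choose $r_0$ last, so that this bound is at most $1$.

The process $w=\tilde w-z$ equals $\tilde w$ at each $t_l$. On a controlled interval,
$$\dot w=\mathcal Aw-\Lambda\Pi w(t_l)+\rho_1,\qquad \|\rho_1\|\le C_\Lambda\epsilon\,n\|w(t_l)\|. \tag{8.4}$$
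On the other intervals, $\dot w=\mathcal Aw$. Assume $C_\Lambda\epsilon\le1$. Gronwall's inequality on each $I_l$ then gives, for every outcome,
$$\sup_{t\le1}\|w(t)\|\le re^\Psi,\qquad \Psi=\Lambda+C\int_0^1n\,dt. \tag{8.5}$$

On $\Omega_g=\Omega_W\cap\{e^\Psi\le K_1\}$ all intervals are controlled. There, $w$ satisfies the equation of Lemma 6.1 with $\Sigma=0$ and $\rho=\rho_1+\Lambda\Pi(w(t)-w(t_l))$. By (8.4), $\|\Pi\dot w\|\le C_\Lambda nK_1r$. Hence
$$\int_0^1\|\rho\|\|w\|\,dt\le C(\Lambda,K_1)(\epsilon+N^{-1})\,r^2\quad\text{on }\Omega_g .$$
If $N$ is large and $\epsilon$ is small in terms of $K_1$, the pathwise form of (6.1) gives
$$\|w(1)\|^2\le e^{\Xi-\omega}r^2\quad\text{on }\Omega_g. \tag{8.6}$$

*Step 4: the case $U>R$.* Take $h=0$, $X=u(1)$ and $Y=v(1)$. Estimate (8.5) still holds, so we may take
$$\zeta=1-S,\qquad S=\big(1+2\Psi+\varepsilon(U_1-U)\big)_+ .$$
By (8.2) and Lemma 6.2, $S\le(\mathcal R'-\varepsilon c_1U)_+$ with $|\mathcal R'|_j\le C_jU^{1-\eta_1}$. For $j'\ge(j+1)/\eta_1$ we get
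$$\mathbb ES^j\le(\varepsilon c_1U)^{j-j'}\,\mathbb E|\mathcal R'|^{j'}\le C_j/U .$$
Fix $R$ so large that $\mathbb ES\le\frac12$ whenever $U>R$.

*Step 5: the case $U\le R$.* Use the control of Step 3. Take $X=u(1)$, and take $Y$ from (4.3). By (8.5) and (8.6), on $\{Y=v(1)\}$ we have $\ell(X,Y)\ge\ell(x,y)+\zeta$, where
$$\zeta=\omega-\Xi-\varepsilon(U_1-U)-1_{\Omega_g^c}(\omega+2\Psi).$$
The moments of $\Psi$ and $\zeta$ are bounded in terms of $R$, uniformly in the shift. Choosing $K_1$ large and $\epsilon$ small therefore makes the mean of the last term at most $\omega/4$. By (8.3), $\mathbb E\zeta\ge\omega/2$. ∎

*Proof of Theorem 3.4(2) for $\mathrm{Lip}(H)$.* Fix $q\ge1$ and put $d=(\ell_0/\max(\ell,\ell_0))^q$, with $\ell_0$ large. This function is continuous on $V\times V$ and vanishes on the diagonal.

If $0<d<1$, then $\ell>\ell_0$ and $r\le e^{-\ell/2}\le r_0$. The exceptional event of Proposition 8.1 and the event $\{\zeta<-\ell/2\}$ have total probability at most $C\ell^{-q-2}$. For $t\ge-\frac12$ we have $(1+t)^{-q}\le1-qt+C_qt^2$, and we may take this polynomial to be nonnegative on $\mathbb R$. Hence, for large $\ell_0$,
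$$\mathbb E\,d(X,Y)\le d(x,y)\Big(1-\frac{q\omega_1}\ell+\frac C{\ell^2}\Big)\le d(x,y)\Big(1-\frac{\omega_1}{2\ell}\Big).$$
Let $\gamma\in(0,1)$. Either $\omega_1/(2\ell)\ge\gamma$, or $d\le C\gamma^q$. In both cases
$$\mathbb E\,d(X,Y)\le(1-\gamma)\,d(x,y)+C\gamma^{q+1}.$$
The other hypothesis of Lemma B.1 follows from Lemma A.2, applied to two independent solutions. For large $t$ take $\gamma=t^{-1/2}$. Lemma B.1 then gives the rate $t^{-(q-1)/4}$, and $q$ is arbitrary. Since $1\wedge r\le Cd$, we conclude as in Section 7. ∎

## 9. Convergence in the energy norm

We show that little energy crosses a typical high frequency.

**Lemma 9.1.** For $\phi\in W^{1,\infty}$ and $f,g\in V$,
$$\frac1\Lambda\int_\Lambda^{2\Lambda}\big|(\nabla\Pi_\mu f,\phi\nabla Q_\mu g)\big|\,d\mu\le C\Lambda^{-1/8}\|\phi\|_{W^{1,\infty}}\|f\|_V\|g\|_V .$$

*Proof.* Normalize the three norms to $1$. Put $\delta=\Lambda^{3/4}$, $f_1=\Pi_\mu f$ and $g_1=Q_{\mu+\delta}g$. Since $\int\|Q_\mu g-g_1\|_V^2\,d\mu\le\delta$, replacing $Q_\mu g$ by $g_1$ costs $O(\Lambda^{-1/8})$. Next,
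$$(\nabla f_1,\phi\nabla g_1)=(Af_1,\phi g_1)+O(\Lambda^{-1/2}).$$
Let $f_2=e^{sA}Af_1$ and $g_2=e^{-sA}g_1$. Integration by parts gives
$$\Big|\frac d{ds}(f_2,\phi g_2)\Big|\le\|\nabla f_2\|\|g_2\|+\|f_2\|\|\nabla g_2\|\le C\Lambda^{1/2}e^{-\delta s}.$$
Since $(f_2,\phi g_2)\to0$ as $s\to\infty$, we get $|(Af_1,\phi g_1)|\le C\Lambda^{-1/4}$. ∎

**Proposition 9.2.** For $t\ge0$ and $\Lambda\ge1$,
$$\mathbb E\|Q_{2\Lambda}u(t;x)\|_V^2\le CZ(x)^k\big(e^{-2\beta t}+\Lambda^{-\eta}\big).$$

*Proof.* For $\mu\in[\Lambda,2\Lambda]$ write $\Pi=\Pi_\mu$ and $Q=Q_\mu$. Let $O$ denote any term bounded by $C\Lambda^{-\eta}Z(u)^k$. Call a process *negligible* if its absolute value, averaged over $\mu$, over $\Omega$ and over any unit time interval, is at most $C\Lambda^{-\eta}Z(x)^k$. By (8.1) and the Markov property, Lemma 4.2 holds on every unit interval.

Put $Y_\mu=Z(u)-Z(\Pi u)=\|Qu\|_V^2+O$. Apply Lemma 4.1 to $u$ and to $\Pi u$. The differences of the terms without derivatives are $O$, by (2.1), (2.2) and $\operatorname{Re}(F(u),i\Pi F(u))=0$. Also $\|Q\Phi\|^2_{\gamma(Y_2,V)}\le C/\Lambda$. Therefore
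$$\mathcal LY_\mu=-2\beta Y_\mu+2\operatorname{Re}\big(\nabla\Pi u,i\nabla(F(u)-F(\Pi u))\big)+\sum_m\big[\|Q(g_mu)\|_V^2-\operatorname{Re}(Qu,g_m^2u)_V\big]+O .$$

For the second term, write
$$\nabla(F(u)-F(\Pi u))=(F'(u)-F'(\Pi u))\nabla\Pi u+F'(u)\nabla Qu .$$
The first summand is negligible by (2.2) and Lemma 4.2. In the second summand, replace $F'(u)$ by $F'_\lambda(\Pi_\lambda u)$, where $\lambda=\Lambda^\epsilon$ and $F'_\lambda$ is the mollification of $F'$ at scale $1/\lambda$. The error is negligible for the same reasons. By (2.1), the new coefficients of $\nabla Qu$ and $\nabla Q\bar u$ have $W^{1,\infty}$-norm at most $C\lambda^kZ^k$. For small fixed $\epsilon$, Lemma 9.1 shows that their contribution is negligible.

For $g=g_m$, the commutator $[A,g]$ is bounded from $V$ to $H$. Hence $|(gf,f')_V-(f,gf')_V|\le C\|f\|\|f'\|_V$. Using $Qg-gQ=Qg\Pi-\Pi gQ$, we find that the $m$-th bracket equals
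$$\operatorname{Re}(\nabla\Pi u,g\nabla Q(gu))-\operatorname{Re}(\nabla\Pi(gu),g\nabla Qu)+O .$$
This is negligible by Lemma 9.1.

Integrate the equation for $\mathbb EY_\mu$ in time and average over $\mu$. The claim follows from $Y_\mu(0)\le Z(x)$ and $\|Q_{2\Lambda}u\|_V^2\le Y_\mu+O$. ∎

*End of the proof of Theorem 3.4.* By (8.1), $Z$ has all moments under $\pi$. Invariance and Proposition 9.2 give $\int\|Q_{2\Lambda}u\|_V^2\,d\pi\le C\Lambda^{-\eta}$. If $\|f\|_{\mathrm{Lip}(V)}\le1$, then $\|f\circ\Pi_{2\Lambda}\|_{\mathrm{Lip}(H)}\le C\Lambda^{1/2}$. Let $\varrho(t)\le1$ be the rate already proved for $\mathrm{Lip}(H)$. Then
$$|P_tf(x)-\pi(f)|\le CZ(x)^k\big(\Lambda^{1/2}\varrho(t)+e^{-\beta t}+\Lambda^{-\eta/2}\big).$$
Taking $\Lambda=1/\varrho(t)$ proves both parts. ∎

## 10. Optimality of the condition on the damping

*Proof of Theorem 3.2(1).* Here $\kappa_H=\sigma^2$ and
$$0\le I-\sigma^2\mathsf D\le C\big(\mathsf M+\|u\|_{L^{\alpha+1}}^{\alpha-1}\big).$$
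So $\kappa_E=\sigma^2$, and Theorem 3.1 covers $2\beta>\sigma^2$.

Let $2\beta\le\sigma^2$, and let $m_0>0$ be the squared Hilbert–Schmidt norm of $\Phi$ into $H$. Then $\mathcal L\mathsf M\ge m_0$, and the quadratic variation of $\mathsf M$ has rate at most $4m_0\mathsf M$. The function $f_R=R(1-e^{-\mathsf M/R})$ and its drift are bounded, and
$$\mathcal Lf_R\ge m_0\,e^{-\mathsf M/R}\,(1-2\mathsf M/R).$$
An invariant measure would satisfy $\pi(\mathcal Lf_R)=0$. Letting $R\to\infty$ gives $0\ge m_0$, a contradiction. ∎

*Proof of Theorem 3.2(2).* Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ and $G=(1+A)^{-2}$, and fix an integer $N\ge2$. For $l\in\{0,\dots,N-1\}^2$ put $T_lu(\xi)=e^{il\cdot\xi}u(N\xi)$. This operator sends the Fourier mode $n$ to the mode $Nn+l$. The $T_l$ satisfy the Cuntz relations $T_l^*T_{l'}=\delta_{ll'}$ and $\sum_lT_lT_l^*=1$. Both $T_l$ and $T_l^*$ are bounded on $V$ and on every $L^q$. Let $(B_m)$ consist of the self-adjoint operators
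$$\frac{T_l+T_l^*}{\sqrt2\,N^2},\qquad \frac{i(T_l-T_l^*)}{\sqrt2\,N^2}.$$

We have $\sum_mB_m^2=N^{-2}+N^{-4}$. Fourier expansion gives
$$\sum_m\|B_mu\|_V^2=N^{-4}\sum_l\big(\|T_lu\|_V^2+\|T_l^*u\|_V^2\big)=(1+N^{-6})\|u\|_V^2+O(\|u\|_V\|u\|).$$
The vectors $T_lu$ are orthogonal in $V$, with $\|T_lu\|_V^2\le5N^2\|u\|_V^2$. Also $\sum_l\|T_l^*u\|_V^2\le\|u\|_V^2$. Bessel's inequality yields
$$4\sum_m|(u,B_mu)_V|^2\le4N^{-4}(5N^2+1)\|u\|_V^4\le24N^{-2}\|u\|_V^4 .$$

Put $\kappa=(1-N^{-2})(1-N^{-4})$ and $k=2/(3-\alpha)$. By (4.2) and (5.2), the relations
$$I=\kappa Z,\qquad \mathsf D=Z,\qquad \Gamma^{1/2}\le\sqrt{24}\,Z/N$$
hold up to errors at most $\delta Z+C_\delta\mathsf M^k$, for every $\delta>0$. Thus $\kappa_E=\kappa$ and $\kappa_H=0$. Since $N$ is arbitrary, it suffices to exclude invariant measures when $0<2\beta<\kappa-24N^{-2}$.

For such $\beta$ there are $R,c_2>0$ with
$$\mathcal LZ^{-1}=-Z^{-1}\big(\mathcal LZ/Z-\Gamma/Z^2\big)\le-c_2Z^{-1}\quad\text{on }\{Z\ge R\mathsf M^k\}.$$
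Let $\tau$ be the first time at which $Z\le R\mathsf M^k$. The process $e^{c_2t}/Z$ stopped at $\tau$, and the process $e^{-c_2t/k}(\mathsf M+C)$ with $C$ large, are positive supermartingales. Suppose $\mathsf M(x)\le4$. By the maximal inequality there is a constant $C'$ such that, with probability at least $\frac12$,
$$Z(u(t))\ge\tfrac14Z(x)e^{c_2t}\quad\text{and}\quad\mathsf M(u(t))^k\le C'e^{c_2t}\qquad\text{for all }t\le\tau .$$
If $Z(x)>4RC'$, then on this event $\tau=\infty$ and $Z(u(t))\to\infty$.

Both conditions on $x$ hold on $\mathcal O=\{x\in V:\|x-z\|\le\frac12\}$, if $z$ is a normalized Fourier mode of high frequency. By Lemma A.1, an invariant measure $\pi$ would satisfy $\pi(\mathcal O)>0$. Invariance and Fatou's lemma would then give $\pi(Z>L)\ge\pi(\mathcal O)/2$ for every $L$, which is impossible. ∎

## Appendix A. Irreducibility

**Lemma A.1.** Let Assumption 2.3 hold, and let $z\in V$ and $R,T\ge1$. There is $R'$ such that, for every $\epsilon>0$,
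$$\inf_{Z(x)\le R}\mathbb P\big(\|u(T;x)-z\|\le\epsilon,\ Z(u(T;x))\le R'\big)>0 .$$

*Proof.* By Lemma 4.2 and the Markov property, after enlarging $R$ it suffices to prove this at one time $t_0=t_0(\epsilon)\le1$, with $R'$ independent of $\epsilon$.

Put $f=\Pi_\Lambda(z-x)/t_0$. Apply the Girsanov theorem with the bounded process $R_\Lambda(u(t))(if)$. Under the new measure $\tilde{\mathbb P}$, the process $u$ has the extra drift $f$. We have $|Z'(u)f|\le CZ(u)\|f\|_V$ and $t_0\|f\|_V\le\|z-x\|_V$. Hence $\tilde{\mathbb P}(\sup_{t\le t_0}Z>R')\le\frac14$, with $R'$ independent of $\Lambda$ and $t_0$.

Stopping at level $R'$ and using the equation, we find that with $\tilde{\mathbb P}$-probability at least $\frac12$,
$$Z(u(t_0))\le R',\qquad \|u(t_0)-z\|_{V^*}\le C_{R'}t_0^{1/2}+\Lambda^{-1}\|z-x\|_V .$$
Since $\|\cdot\|^2\le\|\cdot\|_V\|\cdot\|_{V^*}$, this implies $\|u(t_0)-z\|\le\epsilon$ for small $t_0$ and large $\Lambda$. The density $d\tilde{\mathbb P}/d\mathbb P$ is bounded in $L^2(\mathbb P)$ uniformly in $x$. The Cauchy–Schwarz inequality completes the proof. ∎

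**Lemma A.2.** Let Assumption 2.4 hold, and let $\beta,\epsilon>0$ and $R\ge1$. For every sufficiently large $T$,
$$\inf_{Z(x)\le R}\mathbb P\big(\|u(T;x)\|_V\le\epsilon\big)>0 .$$

*Proof.* The process $z(t)=-i\int_0^te^{-(t-s)(iA+\beta)}\Phi\,d\mathbf W$ is centred Gaussian in $C([0,T];\mathscr D(A))$. So the event $\{\sup_{t\le T}\|z\|_{\mathscr D(A)}\le\delta\}$ has positive probability for each $\delta\in(0,1)$. Condition on this event. Then $W$ remains a Wiener process for the filtration enlarged by $\sigma(\mathbf W)$, and $y=u-z$ solves
$$dy=[-iAy-iF(y+z)-\beta y+b(y+z)]\,dt-iB(y+z)\,dW .$$

Put $\mathscr U(y)=Z(y)-1+K_2\|y\|^2$, where $K_2=\beta^{-1}\sum_m\|\nabla g_m\|_\infty^2$. Let $R_1=(1+K_2)R$ and $\tau=T\wedge\inf\{t:\mathscr U(y)\ge8R_1\}$. If $z$ were zero, Lemma 4.1 would give a drift of $\mathscr U(y)$ at most $-\beta\mathscr U(y)$. By (2.2) and $\mathscr D(A)\subset L^\infty$, the presence of $z$ changes this drift by at most $C_R\delta^\nu(1+\|y\|_\infty)^{\alpha-1}$ for $t\le\tau$.

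By (K3) and (K4), the expected integral of this error is at most $C_{R,T}\delta^\nu$. For small $\delta$, the conditional mean of $e^{\beta\tau}\mathscr U(y(\tau))$ is therefore at most $2R_1$. With conditional probability at least $\frac34$ this variable is less than $8R_1$. In that case $\tau=T$ and $\|y(T)\|_V^2\le8R_1e^{-\beta T}$. Choose $T$ large and then $\delta$ small. ∎

## Appendix B. A weak Harris lemma

This is the argument of [14] with an additive error. Let $\mathsf W_t(x,y)$ be the least value of $\mathbb E\,d(X,Y)$ over pairs with marginals $P_t(x,\cdot)$ and $P_t(y,\cdot)$.

**Lemma B.1.** Let $\mathscr V\ge1$ be continuous and satisfy (5.1), and let $d:V\times V\to[0,1]$ be continuous. Let $n_0$ be an integer with $e^{-c_0n_0}\le\frac12$. Assume that, for some $0<\gamma\le p_0\le1$ and $\epsilon\ge0$,
$$\mathsf W_{n_0}\le1-p_0\ \text{ if }U\le8K,\qquad \mathsf W_1\le(1-\gamma)d+\epsilon\ \text{ if }d<1 .$$
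Then, with $C=C(K,n_0)$,
$$\mathsf W_t\le CU\big(e^{-\gamma t/(12n_0)}+\sqrt\epsilon/\gamma\big).$$

*Proof.* For a bounded continuous cost on a Polish space, optimal couplings can be chosen measurably [23, Corollary 5.22], so they can be concatenated. We have $\mathsf W_1\le d+\epsilon$ everywhere. Hence $\mathsf W_{n_0}\le(1-\gamma)d+n_0\epsilon$ if $d<1$.

Put $\lambda=\gamma/(4K)$ and $\tilde d=(d(1+\lambda U))^{1/2}$. For an optimal coupling at time $n_0$, the Cauchy–Schwarz inequality gives
$$(\mathbb E\tilde d(X,Y))^2\le\mathsf W_{n_0}\cdot(1+\lambda U/2+\gamma/2).$$
The right side is at most:

- $(1-\gamma/2)\tilde d^2+2n_0\epsilon(1+\lambda U)$ if $d<1$;
- $(1-\gamma/2)\tilde d^2$ if $d=1$ and $U\le8K$;
- $1+\frac34\lambda U\le(1-\gamma/6)\tilde d^2$ if $d=1$ and $U>8K$.

So $\mathbb E\tilde d(X,Y)\le(1-\gamma/12)\tilde d+C\sqrt{\epsilon U}$ in all cases. Couple independently over an initial time shorter than $n_0$, and then iterate this inequality. By (5.1), the mean of the Lyapunov sum stays below $U+2K$. Since $d\le\tilde d\le2U$, the claim follows. ∎

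## Appendix C. Controls generated by the potentials

**Lemma C.1.** Let Assumption 2.4 hold. Let $[t_0,t_1]\subset[0,1]$, $\psi\in i\mathcal K$ and $\epsilon>0$. There is a bounded $\sigma(W)$-measurable variable $h$ with values in $L^2(t_0,t_1;Y_2)$ such that, on an event of $\sigma(W)$ of probability at least $1-\epsilon$,
$$ie^{i\theta}\Phi h=\psi+\rho+\dot z,\qquad \sup_t\|\rho\|<\epsilon,\qquad \sup_t\|z\|_{\mathscr D(A)}<\epsilon,\qquad z(t_0)=z(t_1)=0 .$$

*Proof.* Fix a path of $W$ whose quadratic covariations along the dyadic partitions $(s_l)$ of $[t_0,t_1]$ are those of Brownian motion. Almost every path has this property. Let $\mathscr R$ be the closure in $C([t_0,t_1];\mathscr D(A))$ of the primitives $\int_{t_0}^\cdot ie^{i\theta}\Phi h$. Let $\mathcal S$ be the real vector space of those $\psi'\in\mathscr D(A)$ for which $\int_{t_0}^\cdot\lambda e^{i\theta}\psi'\in\mathscr R$ for every real $\lambda\in L^1$. It contains $i\operatorname{Ran}\Phi$.

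Let $\psi'\in\mathcal S$, put $Y=e^{i\theta}\psi'$, and let $\lambda$ be continuous. Write $\Delta_l$ for the increment over $[s_l,s_{l+1}]$. In $\mathscr D(A)$,
$$\Delta_lY=\sum_mig_mY(s_l)\Delta_lW_m+O(|\Delta_lW|^2).$$
Hence, uniformly in $t$,
$$\sum_{s_{l+1}\le t}\lambda(s_l)\,\Delta_lW_m\,\Delta_lY\longrightarrow\int_{t_0}^t\lambda\,e^{i\theta}ig_m\psi'\,ds .$$
The sum is within $C\max_l|\Delta_lW|$ of a path $\int_{t_0}^\cdot\lambda'Y\in\mathscr R$. Indeed, let $\lambda'$ consist of two narrow bumps near the ends of each $[s_l,s_{l+1}]$, with masses $\mp\lambda(s_l)\Delta_lW_m$. Continuous functions are dense in $L^1$, so $ig_m\psi'\in\mathcal S$. It follows that the closure of $\mathcal S$ in $H$ contains $i\mathcal K$.

The space $i\mathcal K$ is invariant under $e^{-i\theta(t)}$. So there is a step function $\psi'(t)$ with values in $\mathcal S$ such that $\rho=e^{i\theta}\psi'-\psi$ is uniformly small in $H$. Since $\int_{t_0}^\cdot e^{i\theta}\psi'\in\mathscr R$, there is $h$ for which $z=\int_{t_0}^\cdot(ie^{i\theta}\Phi h-e^{i\theta}\psi')$ is as small as we wish. Subtract a linear function from $z$ to obtain $z(t_1)=0$, and add its derivative to $\rho$.

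The same correction shows that the set of pairs $(W,h)$ admitting the required decomposition is open. Take as $h$ the first admissible element of a fixed dense sequence. Replace it by zero when its index exceeds a sufficiently large constant. ∎
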